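\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[The Baltazar--Ribeiro integral formula]{A short proof of the Baltazar--Ribeiro integral formula for critical metrics of the volume functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baltazar and Ribeiro proved an integral formula for critical metrics of the volume functional on compact manifolds with boundary, and deduced that such a manifold with parallel Ricci tensor is a geodesic ball in a space form. We give a short proof. Differentiating the Ricci tensor along the gradient flow of the potential expresses the traceless Ricci tensor linearly in terms of the covariant derivatives of the Ricci tensor. The integral formula is this identity paired with the Ricci tensor and integrated by parts.
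\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge3$, be a compact connected Riemannian manifold with nonempty smooth boundary. The triple $(M,g,f)$ is a \emph{Miao--Tam critical metric} if $f$ is a smooth function with $f^{-1}(0)=\partial M$ and
\begin{equation}\label{MT}
-(\Delta f)g+\nabla^2f-f\,\Ric=g.
\end{equation}
This is the critical point equation for the volume among metrics with prescribed constant scalar curvature and prescribed boundary metric \cite{MT09}. Write $R$ for the scalar curvature and $E=\Ric-\frac Rn g$ for the traceless Ricci tensor. The main theorem of \cite{BR17} is the following.

\begin{theorem}[Baltazar--Ribeiro]\label{main}
Every Miao--Tam critical metric satisfies
\[
\int_M f|\dv\Rm|^2+\frac n{n-1}\int_M|E|^2+\int_M f\big(\Delta|\Ric|^2-|\nabla\Ric|^2\big)=0 .
\]
\end{theorem}

Integrals are taken with respect to the Riemannian measure, so the orientability assumed in \cite{BR17} is not needed. Components refer to an orthonormal frame, repeated indices are summed, and the squared norm of a tensor is the sum of the squares of all its components. We write $f_i=\nabla_if$ and $f_{ij}=\nabla_i\nabla_jf$.

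\subsection*{Previous proofs}
The proof in \cite{BR17} uses a formula for $R_{ijkl}f_l$ due to Barros, Di\'ogenes and Ribeiro \cite{BDR}. It derives two expressions for $\int f|\dv\Rm|^2$, each containing the terms
\begin{equation}\label{cubic}
f\,(R_{ij}R_{ik}R_{jk}-R_{ijkl}R_{ik}R_{jl})\qquad\text{and}\qquad C_{ijk}f_jR_{ik},
\end{equation}
where $C$ is the Cotton tensor. These terms cancel in the sum of the two expressions, and a third computation evaluates the remaining divergences.

The shortest earlier proof that we know is to integrate a pointwise divergence formula found later by the same authors \cite[second lemma of \S3]{BR18}. They obtain it by computing the divergence of $f_jR_{ik}R_{jk}+R_{ijkl}f_lR_{jk}$ in two ways, using the formula of \cite{BDR} each time, and then removing the terms \eqref{cubic} with a separate Bochner-type identity.

More direct arguments are known under extra curvature hypotheses. Coimbra, Di\'ogenes and Ribeiro \cite{CDR} showed without integration that $\nabla\Ric=0$ implies $E=0$. Zhang \cite{Z1} reached the same conclusion, by means of integral identities, when $\Ric$ is \emph{cyclic parallel}, that is, when $\nabla_iR_{jk}+\nabla_jR_{ki}+\nabla_kR_{ij}=0$. Zhang \cite{Z2} then gave a second proof, based on a tensor identity valid under that hypothesis. The arguments of \cite{CDR,Z2} use their hypotheses to handle the terms containing the Riemann tensor, and they do not prove Theorem~\ref{main}.

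\subsection*{What is new}
We deduce Theorem~\ref{main} from a single tensor identity, which needs no curvature hypothesis. Put
\[
T_{ijk}=\nabla_jR_{ik}+\nabla_kR_{ij}-\nabla_iR_{jk}.
\]

\begin{proposition}\label{key}
Every Miao--Tam critical metric satisfies
\begin{equation}\label{identity}
\frac n{n-1}\,E_{jk}=2f_i\nabla_iR_{jk}-\nabla_i(fT_{ijk}).
\end{equation}
\end{proposition}

The proof is one substitution into the first variation formula for the Ricci tensor. It does not use the formula of \cite{BDR} or a Bochner identity for $\Ric$, and the terms \eqref{cubic} never arise. The full Riemann tensor enters only at the very end, when we write out the quantity $\dv\Rm$ in the statement of Theorem~\ref{main}.

To our knowledge, this proof and the identity \eqref{identity} in this generality are new. The contraction of \eqref{identity} with $R_{jk}$ is equivalent to the divergence formula of \cite{BR18}. For cyclic parallel Ricci tensor we have $T=-2\nabla\Ric$, and \eqref{identity} reduces to Zhang's identity \cite[Proposition~1]{Z2}. Deriving curvature identities from diffeomorphism invariance is a classical idea. It goes back to Hilbert (see also Kazdan \cite{K}) and is familiar from the theory of Ricci solitons.

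\section{The proof}

We take for granted only the divergence theorem and the contracted Ricci and Bianchi identities
\begin{equation}\label{basic}
\nabla_if_{ij}=\nabla_j\Delta f+R_{ij}f_i,\qquad
\nabla_iR_{ij}=\tfrac12\nabla_jR,\qquad
(\dv\Rm)_{kij}=\nabla_iR_{jk}-\nabla_jR_{ik}.
\end{equation}
The following lemma is the textbook first variation of the Ricci tensor \cite[Theorem~1.174]{Besse}, applied to a gradient flow. We include its proof.

\begin{lemma}\label{var}
For any smooth function $f$ on any Riemannian manifold,
\begin{equation}\label{flow}
f_i\nabla_iR_{jk}+f_{ij}R_{ik}+f_{ik}R_{ij}
=\nabla_i\big(\nabla_jf_{ik}+\nabla_kf_{ij}-\nabla_if_{jk}\big)-\nabla_j\nabla_k\Delta f .
\end{equation}
\end{lemma}

\begin{proof}
By continuity it suffices to work near an interior point. Let $\varphi_t$ be the local flow of $\nabla f$, let $g_t=\varphi_t^*g$, and let a dot denote $\partial_t|_{t=0}$, so that $\dot g_{jk}=2f_{jk}$. Since $\Ric(g_t)=\varphi_t^*\Ric$, the tensor $\dot R_{jk}$ is the Lie derivative of $\Ric$ along $\nabla f$, which is the left side of \eqref{flow}.

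Now differentiate in $t$ the coordinate formulas for the Christoffel symbols and the Ricci tensor of $g_t$. At the centre of normal coordinates for $g$ the Christoffel symbols of $g$ vanish, so we obtain the tensor equations
\[
\dot\Gamma^i_{jk}=\nabla_jf_{ik}+\nabla_kf_{ij}-\nabla_if_{jk},\qquad
\dot R_{jk}=\nabla_i\dot\Gamma^i_{jk}-\nabla_j\dot\Gamma^i_{ik}.
\]
The first gives $\dot\Gamma^i_{ik}=\nabla_k\Delta f$, so $\dot R_{jk}$ is also the right side of \eqref{flow}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
By \eqref{basic}, the divergence of \eqref{MT} is $-\frac12f\nabla R=0$. Since $f\ne0$ in the interior, $R$ is constant, as is well known \cite{MT09}. Put $\rho=\frac R{n-1}$ and $S=\Ric-\rho g$. Then $\nabla S=\nabla\Ric$, $\dv S=0$ and $nS+\rho g=nE$. Equation \eqref{MT} and its trace give
\begin{equation}\label{hess}
f_{jk}=fS_{jk}-\frac1{n-1}g_{jk},\qquad \Delta f=-\rho f-\frac n{n-1}.
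\end{equation}
Differentiating the first equation, we get
\[
\nabla_jf_{ik}+\nabla_kf_{ij}-\nabla_if_{jk}=fT_{ijk}+f_jS_{ik}+f_kS_{ij}-f_iS_{jk}.
\]
Since $\dv S=0$ and $\nabla_j\nabla_k\Delta f=-\rho f_{jk}$, the right side of \eqref{flow} is therefore
\[
\nabla_i(fT_{ijk})+f_{ij}S_{ik}+f_{ik}S_{ij}-(\Delta f)S_{jk}-f_i\nabla_iR_{jk}+\rho f_{jk}.
\]
Since $\Ric=S+\rho g$, the left side of \eqref{flow} is
\[
f_i\nabla_iR_{jk}+f_{ij}S_{ik}+f_{ik}S_{ij}+2\rho f_{jk}.
\]
Equating the two and using \eqref{hess} again,
\[
\nabla_i(fT_{ijk})-2f_i\nabla_iR_{jk}=(\Delta f)S_{jk}+\rho f_{jk}
=-\frac{nS_{jk}+\rho g_{jk}}{n-1}=-\frac n{n-1}E_{jk}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Multiply \eqref{identity} by $R_{jk}$ and integrate by parts. There are no boundary terms, because $f=0$ on $\partial M$. Thus
\[
\frac n{n-1}\int_M|E|^2
=\int_M\Big(f_i\nabla_i|\Ric|^2-R_{jk}\nabla_i(fT_{ijk})\Big)
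=\int_Mf\Big(-\Delta|\Ric|^2+T_{ijk}\nabla_iR_{jk}\Big).
\]
This is the theorem, since the symmetry of $\Ric$ and the last identity in \eqref{basic} give
\[
T_{ijk}\nabla_iR_{jk}=2\,\nabla_jR_{ik}\,\nabla_iR_{jk}-|\nabla\Ric|^2=|\nabla\Ric|^2-|\dv\Rm|^2.\qedhere
\]
\end{proof}

\section{Rigidity}

The proof of Theorem~\ref{main} is complete. We now note that its geometric application can be read off directly from \eqref{identity}. As in \cite{BR17,CDR,Z2}, the last step is the following theorem of Miao and Tam \cite[Theorem~1.1]{MT11}: \emph{a compact connected Einstein Miao--Tam critical metric with smooth boundary is isometric to a geodesic ball in a simply connected space form $\mathbb R^n$, $\mathbb H^n$ or $\mathbb S^n$.} (The curvature of the space form is not normalized.)

\begin{corollary}[{\cite[Corollary 1]{BR17}}]
A Miao--Tam critical metric with parallel Ricci tensor is isometric to a geodesic ball in a simply connected space form.
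\end{corollary}

\begin{proof}
The right side of \eqref{identity} vanishes, so $g$ is Einstein and the theorem of Miao and Tam applies.
\end{proof}

In fact it suffices that one component of $\nabla\Ric$ vanish, and only on the boundary.

\begin{corollary}\label{bdry}
Let $(M,g,f)$ be a Miao--Tam critical metric with outward unit normal $\nu$. Then
\[
\int_Mf|E|^2=\frac{n-1}n\int_{\partial M}|\nabla f|^2\,(\nabla_\nu\Ric)(\nu,\nu).
\]
In particular, if $(\nabla_\nu\Ric)(\nu,\nu)=0$ on $\partial M$, then $(M,g)$ is isometric to a geodesic ball in a simply connected space form.
\end{corollary}

\begin{proof}
On $\partial M$ we have $f=0$, $\nabla f=f_\nu\nu$ and $T(\nu,\nu,\nu)=(\nabla_\nu\Ric)(\nu,\nu)$. So \eqref{identity} gives
\[
\frac n{n-1}E(\nu,\nu)=f_\nu\,(\nabla_\nu\Ric)(\nu,\nu)\qquad\text{on }\partial M.
\]
From $\dv E=0$ and \eqref{hess} we get the well-known identity $\nabla_j(E_{jk}f_k)=f|E|^2$ (see, for example, \cite[\S2]{CDR}). Hence $\int_Mf|E|^2=\int_{\partial M}f_\nu E(\nu,\nu)$, and the formula follows. The interior of $M$ is connected and $f$ has no zero there. So if the boundary integral vanishes, then $E=0$, and the theorem of Miao and Tam applies.
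\end{proof}

A cyclic parallel Ricci tensor satisfies $(\nabla_X\Ric)(X,X)=0$ for every $X$. Thus Corollary~\ref{bdry} also recovers Zhang's rigidity theorem for Miao--Tam critical metrics \cite[Theorem~5]{Z1}.

\begin{remark}
Once $R$ is known to be constant, the proof of Proposition~\ref{key} is local. If the right side of \eqref{MT} is replaced by $\kappa g$ for a constant $\kappa$, the constant terms in \eqref{hess} are multiplied by $\kappa$ and nothing else changes. Hence
\[
\frac{n\kappa}{n-1}E_{jk}=2f_i\nabla_iR_{jk}-\nabla_i(fT_{ijk})
\]
for every solution of this $V$-static equation on a manifold of constant scalar curvature, with no compactness, completeness or boundary assumption.
\end{remark}

\end{document}
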